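\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newcommand{\head}[1]{\medbreak\noindent{\bf #1}}
\newcommand{\done}{\hfill$\square$\medbreak}
\newcommand{\CH}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathfrak A}
\newcommand{\G}{\mathfrak G}
\newcommand{\la}{\lambda}
\newcommand{\dq}{\dot q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\vv}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\evv}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Triangular Heat Kernels\\ and Homotopy Invariance of the JLO Cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

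\begin{abstract}
We give a short proof of Jaffe's homotopy theorem for fractionally-differentiable structures. The theorem says that, under a relatively bounded $C^1$ deformation of the Dirac operator, the equivariant JLO cocycle is continuously differentiable as an entire cochain, and that its derivative is a coboundary.

The analysis rests on one estimate. A heat kernel with $n$ insertions is a corner of $e^{-A}$ for a triangular matrix $A$, and the inequality $\|e^{-A}\|_1\le\Tr e^{-\RE A}$ bounds it for arbitrary form-bounded insertions. Entire growth follows by choosing a parameter in this bound, differentiability by summing a geometric series, and the cohomological identities by reduction to finite matrices.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\A$ be a Banach algebra of even operators on a Hilbert space $\CH$ graded by $\gamma$. Let $Q$ be an odd self-adjoint operator whose heat kernel is trace class, and let $U(g)$ be a group of symmetries. With $da=[Q,a]$, the cochain of Jaffe, Lesniewski and Osterwalder \cite{JLO} has components
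\begin{equation}\label{jlo}
\tau_n(a_0,\dots,a_n;g)=\int_{\sigma_n}\Tr\big(\gamma U(g)\,a_0e^{-s_0Q^2}da_1\,e^{-s_1Q^2}\cdots da_n\,e^{-s_nQ^2}\big)\,ds .
\end{equation}
Here $\sigma_n$ is the simplex $s_j>0$, $\sum s_j=1$, with Lebesgue measure of mass $1/n!$. For bounded $da$ this is a cocycle in Connes' entire cyclic cohomology \cite{C}, and Getzler and Szenes \cite{GS} studied its behavior under bounded perturbations of $Q$.

Jaffe \cite{J1} allows both $da$ and the perturbation to be unbounded. He asks only that $(Q^2+I)^{-\beta/2}da\,(Q^2+I)^{-\alpha/2}$ be bounded, with $\alpha+\beta<1$, and he deforms $Q$ to $Q(\la)=Q+q(\la)$, where $q(\la)$ may be of the same order as $Q$. His main result, Theorem VII.1 of \cite{J1}, is that $\tau(\la)$ is continuously differentiable in the space of entire cochains, with
\begin{equation}
\frac{d\tau(\la)}{d\la}=\partial h(\la).
\end{equation}
Hence the pairing of $\tau(\la)$ with an invariant square root of $I$ does not depend on $\la$.

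The difficulty is that differentiation inserts the second-order operator $d\,Q(\la)^2/d\la$ among the unbounded factors $da_j$. Each such factor makes the integrand of \eqref{jlo} singular at the boundary of the simplex. To control the singularities, \S V--VII of \cite{J1} develop a calculus of interpolation spaces and generalized Schatten classes, and use it in a long analysis of difference quotients.

We estimate the whole integral at once. After recalling the cochain complex in \S II, we define in \S III an operator $E(x_1,\dots,x_n)$ that extends the integral of $e^{-s_0Q^2}x_1\cdots x_ne^{-s_nQ^2}$ to arbitrary insertions of order at most two. We prove that for every $K\ge1$,
\begin{equation}\label{intro}
\|E(x_1,\dots,x_n)\|_1\le C^{n+1}e^{K}\prod_{j=1}^n\big\|(Q^2+K)^{-1/2}x_j(Q^2+K)^{-1/2}\big\| .
\end{equation}
With $K=1$ this bound sums the perturbation series in $\la$, which gives differentiability. In \S IV it reduces the cohomological identities to finite matrices, and shows that they hold for \emph{all} bounded even operators $a_j$. In \S V we take $K=n+1$ to obtain entire growth, and we complete the proof.

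Several ingredients are borrowed. The matrix inequality behind \eqref{intro} is classical \cite[\S IX.3]{B}. Iterated integrals were written as corners of triangular exponentials by Van Loan \cite{V}. Closest to our use of this device is the work of G\"uneysu and Miehe \cite{GM}, who realize the JLO integrals, for insertions of order less than two, through a semigroup on an enlarged space. Resolvent expressions for such integrals are familiar from the local index formula \cite{H}; see \cite{HMN} for a general calculus with unbounded insertions. The matrix computation in \S IV combines the identities of \cite{JLO,GS} with the superconnection method of Quillen \cite{Q}, applied over the parameter interval as in \cite{G}. Our contribution is the estimate \eqref{intro}, obtained from the real part of the triangular matrix, and the observation that it can replace the analysis of \cite{J1}.

Two later treatments of homotopy invariance are related. Jaffe \cite{J2} gave a short algebraic argument for the constancy of the pairing, but took its analytic justification from \cite{J1}. G\"uneysu and Ludewig \cite{GL} prove a transgression formula over differential graded algebras, assuming that the algebra preserves the domain of $Q$; a fractionally-differentiable algebra need not do so.

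We use no result of \cite{J1}. Beyond basic operator theory we need the Kato--Rellich theorem and the min--max principle \cite{K,RS}, and, for finite matrices, Lie's product formula and H\"older's inequality \cite{B}.

\section{Cochains and Their Pairing}

\subsection{The Entire Complex}

The conventions are those of \cite{J1}. Let $U$ be a strongly continuous unitary representation on $\CH$ of a compact Lie group $\G$, and write $x^g=U(g)xU(g)^*$. Let $\A$ be a Banach algebra of bounded operators, with norm $\vv{\cdot}$, which contains $I$ and is stable under $a\mapsto a^g$.

A \emph{cochain} is a sequence of functions $f_n(a_0,\dots,a_n;g)$, multilinear in $a_j\in\A$ and continuous in $g$. We require that $f_n$ be unchanged when every $a_j$ is replaced by $a_j^{g^{-1}}$, and that it vanish when $a_j=I$ for some $j\ge1$. Let $\vv{f_n}$ be the supremum of $|f_n|$ over $\vv{a_j}\le1$ and $g\in\G$. The space $\C(\A)$ of \emph{entire} cochains is defined by the finiteness of these norms and the condition
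\begin{equation}\label{entire}
n^{1/2}\,\vv{f_n}^{1/n}\to0 .
\end{equation}
A family in $\C(\A)$ is \emph{bounded} if the suprema of $\vv{f_n}$ over the family are finite and satisfy \eqref{entire}. It \emph{converges} if it is bounded and each component converges in norm. Continuity and differentiability in $\C(\A)$ refer to this notion of convergence.

Suppressing $g$, the coboundary is $\partial=b+B$, where $(bf)_0=0$ and
\begin{align}
(bf)_n(a_0,\dots,a_n)&=\sum_{j=0}^{n-1}(-1)^jf_{n-1}(a_0,\dots,a_ja_{j+1},\dots,a_n)\nonumber\\
&\qquad+(-1)^nf_{n-1}(a_n^{g^{-1}}a_0,a_1,\dots,a_{n-1}),\label{b}\\
(Bf)_n(a_0,\dots,a_n)&=\sum_{j=0}^{n}(-1)^{nj}f_{n+1}(I,a_{n-j+1}^{g^{-1}},\dots,a_n^{g^{-1}},a_0,\dots,a_{n-j}).\label{B}
\end{align}

\subsection{Pairing with a Square Root of $I$}

Let $a$ be an $m\times m$ matrix with $\G$-invariant entries in $\A$, such that $a^2=I$. For $f\in\C(\A)$ set
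\begin{equation}\label{pair}
\ev{f,a}=\sum_{n\ge0}c_n\tr f_{2n}(a,\dots,a;g),\qquad c_n=\Big(-\frac14\Big)^n\frac{(2n)!}{n!},
\end{equation}
where $\tr f_n(a,\dots,a)=\sum f_n(a_{i_0i_1},a_{i_1i_2},\dots,a_{i_ni_0})$. Since $|c_n|\le n!$, condition \eqref{entire} makes the series converge absolutely and uniformly in $g$. So the pairing is continuous in $g$.

\head{Proposition II.1.} {\it If $f\in\C(\A)$, then $\ev{\partial f,a}=0$.}

\head{Proof.} Put $\phi_n=\tr f_{2n+1}(I,a,\dots,a)$ and $\phi_{-1}=0$. As $a^2=I$, only the first and last terms of \eqref{b} survive, and
$\tr(\partial f)_{2n}(a,\dots,a)=2\phi_{n-1}+(2n+1)\phi_n$.
The two resulting series converge absolutely by \eqref{entire}. They cancel because $2c_{n+1}+(2n+1)c_n=0$.\done

\section{Heat Kernels with Vertices}

\subsection{Regular Families}

Let $\gamma=\gamma^*=\gamma^{-1}$ be a grading of $\CH$ that commutes with $U(g)$, and let $\Lambda$ be an open interval. A \emph{regular family} consists of data with the following three properties.

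\head{a. The Dirac operator.} The operator $Q$ is self-adjoint and odd, it commutes with $U(g)$, and $\Tr e^{-sQ^2}<\infty$ for all $s>0$. Thus $R=(Q^2+I)^{-1/2}$ is compact. We write $\CH_p$ for the Sobolev space with norm $\|R^{-p}u\|$. The domain of $Q$ is $\CH_1$, and $\CH_{-1}$ is its dual.

\head{b. The deformation.} For $\la\in\Lambda$ we have $Q(\la)=Q+q(\la)$, where $q(\la)$ is symmetric on $\CH_1$, is odd, and commutes with $U(g)$. The function $q(\la)$ is $C^1$ in the norm of operators from $\CH_1$ to $\CH$. On each compact subinterval there are $\kappa<1$ and $M<\infty$ with
\begin{equation}\label{kato}
\|q(\la)u\|^2\le\kappa^2\|Qu\|^2+M^2\|u\|^2 .
\end{equation}

\head{c. The algebra.} The elements of $\A$ are even. There are $\alpha,\beta\ge0$ with $\alpha+\beta<1$ such that the form $d_\la a=Q(\la)a-aQ(\la)$ on $\CH_1\times\CH_1$ satisfies
\begin{equation}\label{frac}
\|a\|+\|R^\beta(d_\la a)R^\alpha\|\le\vv{a}\qquad(a\in\A,\ \la\in\Lambda).
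\end{equation}

\medbreak
Every regular family in the sense of \cite[\S VII.2--3]{J1} has these properties. We do not need the further estimate (VII.26) imposed there.

From now on $\la$ lies in an arbitrary compact interval $J\subset\Lambda$. Constants $C$ may depend on the family and on $J$, but not on $n$, $K$, $\la$ or $g$. By \eqref{kato}, $q(\la)$ has $Q$-bound less than one, so $Q(\la)$ is self-adjoint on $\CH_1$ by the Kato--Rellich theorem. Also $(1-\kappa)\|Qu\|\le\|Q(\la)u\|+M\|u\|$. Hence for some $0<c\le\frac12$ the operator $H=H(\la)=Q(\la)^2$ satisfies, as a form on $\CH_1$,
\begin{equation}\label{equiv}
2c\,(Q^2+K)\le H+K\le C\,(Q^2+K)\qquad(K\ge1).
\end{equation}
(The case $K=1$ implies the others.) By the min--max principle, a lower bound on a form gives the same lower bound on its eigenvalues, taken in increasing order. So $e^{-sH}$ is trace class for all $s>0$.

\subsection{Vertices}

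A \emph{vertex} is a bounded operator $x:\CH_1\to\CH_{-1}$. On the space $\V$ of vertices we use the norms
\begin{equation}
|x|_K=\big\|(Q^2+K)^{-1/2}x\,(Q^2+K)^{-1/2}\big\|\qquad(K\ge1),
\end{equation}
and we abbreviate $|x|=|x|_1$. Note that $|x|_K\le|x|$.

By symmetry and duality, $Q(\la)$ is also a $C^1$ family of operators from $\CH$ to $\CH_{-1}$. Therefore $H(\la)$ is a $C^1$ family of vertices, with derivative $\dot H=Q(\la)\dq+\dq\,Q(\la)$. Likewise $d_\la$ is a $C^1$ family of bounded maps from $\mathcal B(\CH)$ to $\V$, with derivative $[\dq,\,\cdot\,]$. For $a\in\A$ we have more. Since $\|(Q^2+K)^{-1/2}R^{-p}\|\le K^{-(1-p)/2}$ for $0\le p\le1$, assumption \eqref{frac} gives
\begin{equation}\label{gain}
|d_\la a|_K\le K^{-\eta}\,\vv{a},\qquad \eta=1-\tfrac12(\alpha+\beta)>\tfrac12 .
\end{equation}

Let $G(z)=(H-z)^{-1}$, and let $\Gamma$ be the contour $z=-1+|t|+it$, with $t\in\mathbb R$ increasing. On $\Gamma$ we have $\|(H+I)G(z)\|\le\sqrt2$. So by \eqref{equiv}, $G(z)$ maps $\CH_{-1}$ to $\CH_1$ with norm at most $1/c$. For any vertices $x_1,\dots,x_n$ we may therefore define a bounded operator on $\CH$ by
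\begin{equation}\label{E}
E_\la(x_1,\dots,x_n)=\frac1{2\pi i}\int_\Gamma e^{-z}\,G(z)x_1G(z)\cdots x_nG(z)\,dz .
\end{equation}
For $n=0$ this is $e^{-H}$.

Throughout, $P$ denotes the finite-rank spectral projection of $H(\la)$ for $[0,N]$, and $P\to I$ means $N\to\infty$. It commutes with $\gamma$, $U(g)$ and $Q(\la)$. By \eqref{equiv}, $P$ tends to $I$ strongly and boundedly on $\CH_1$ as well as on $\CH$. Let $E^P$ denote \eqref{E} with each $G(z)$ replaced by $PG(z)$. By dominated convergence,
\begin{equation}\label{strong}
E^P\to E_\la(x_1,\dots,x_n)\quad\text{strongly}.
\end{equation}

On the finite-dimensional space $(P\CH)^{n+1}$ consider the matrix
\begin{equation}\label{A}
A=\begin{pmatrix}H&-Px_1P&&\\&H&\ddots&\\&&\ddots&-Px_nP\\&&&H\end{pmatrix}.
\end{equation}
The upper right block of $(A-z)^{-1}$ is $PG(z)x_1PG(z)\cdots x_nPG(z)$. By Cauchy's formula, $E^P$ is thus the upper right block of $e^{-A}$. Expanding $e^{-A}$ about its diagonal by Duhamel's formula, we also get
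\begin{equation}\label{duh}
E^P=\int_{\sigma_n}Pe^{-s_0H}x_1\,Pe^{-s_1H}\cdots x_n\,Pe^{-s_nH}\,ds .
\end{equation}

\subsection{The Trace Norm Estimate}

\head{Lemma III.1.} {\it Let $A=S+iT$, where $S$ and $T$ are self-adjoint matrices. Then $\|e^{-A}\|_1\le\Tr e^{-S}$.}

\head{Proof.} By Lie's formula, $e^{-A}=\lim_k(e^{-S/k}e^{-iT/k})^k$. Since $e^{-iT/k}$ is unitary, H\"older's inequality for Schatten norms bounds the trace norm of this product by $\|e^{-S/k}\|_k^k=\Tr e^{-S}$.\done

\head{Proposition III.2.} {\it For all $n\ge0$, $K\ge1$, $\la\in J$ and $x_j\in\V$,}
\begin{equation}\label{main}
\|E_\la(x_1,\dots,x_n)\|_1\le(n+1)\,c^{-n}e^{K}\,\Tr\big(e^{-cQ^2}\big)\prod_{j=1}^n|x_j|_K .
\end{equation}

\head{Proof.} By homogeneity we may assume that $|x_j|_K=c$ for all $j$. Take $u=(u_0,\dots,u_n)\in(P\CH)^{n+1}$, and put $w_j=\|(Q^2+K)^{1/2}u_j\|$. By \eqref{equiv},
\[
\RE\,\ev{u,(A+K)u}\ge2c\sum_{j=0}^nw_j^2-c\sum_{j=1}^nw_{j-1}w_j\ge c\sum_{j=0}^nw_j^2 .
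\]
So $\RE A\ge cQ^2-K$ as forms on a subspace of $(\CH_1)^{n+1}$. Lemma III.1 and the min--max principle give
\[
\|E^P\|_1\le\|e^{-A}\|_1\le\Tr e^{-\RE A}\le(n+1)\,e^K\Tr e^{-cQ^2}.
\]
The norm $\|T\|_1$ is the supremum of $|\Tr(FT)|$ over finite-rank contractions $F$. Hence the bound passes to the strong limit \eqref{strong}.\done

\subsection{Dependence on the Parameter}

\head{Proposition III.3.} {\it For each $n$, the function $\la\mapsto E_\la$ is $C^1$ in the norm of $n$-linear maps from $\V$ to the trace class. Its derivative is}
\begin{equation}\label{der}
\frac{d}{d\la}E_\la(x_1,\dots,x_n)=-\sum_{k=0}^nE_\la(x_1,\dots,x_k,\dot H,x_{k+1},\dots,x_n).
\end{equation}

\head{Proof.} Take $\mu$ so close to $\la$ that $W=H(\mu)-H(\la)$ has $|W|\le c/4$. The series
\[
(H(\mu)-z)^{-1}=\sum_{k\ge0}(-G(z)W)^kG(z)
\]
converges uniformly on $\Gamma$ in the norm of operators from $\CH_{-1}$ to $\CH_1$. Substitute it into \eqref{E}. The part of $E_\mu(x_1,\dots,x_n)$ of order $k$ in $W$ is $(-1)^k$ times a sum of $\binom{n+k}{k}\le2^{n+k}$ operators $E_\la$, each having $k$ copies of $W$ inserted among the $x_j$. By \eqref{main} with $K=1$, its trace norm is at most
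\[
C\,(n+k+1)\,(2/c)^{n+k}\,|W|^k\prod_j|x_j| .
\]
The terms with $k\ge2$ therefore sum to $O(|W|^2)\prod_j|x_j|$. Since $W=(\mu-\la)\dot H+o(\mu-\la)$ in $\V$, we obtain \eqref{der}. In particular $E_\la$ is continuous in $\la$ for every $n$, and then so is the right side of \eqref{der}.\done

\subsection{Agreement with the Simplex Integral}

The next result identifies \eqref{E} with the expression used in \cite{JLO,J1}. We write $d$ for $d_\la$.

\head{Proposition III.4.} {\it For $a_j\in\A$ we have, with absolute convergence in trace norm,}
\begin{equation}
E_\la(da_1,\dots,da_n)=\int_{\sigma_n}e^{-s_0H}da_1\,e^{-s_1H}\cdots da_n\,e^{-s_nH}\,ds .
\end{equation}

\head{Proof.} Put $T_j=e^{-s_jH/3}$ and $Y_j=T_{j-1}(da_j)T_j$, so that the integrand is $T_0^2Y_1T_1Y_2\cdots Y_nT_n^2$. From \eqref{equiv} and the inequality $\|R^{-p}u\|\le\|R^{-1}u\|^p\|u\|^{1-p}$ we get $\|R^{-p}T_j\|\le Cs_j^{-p/2}$ for $0\le p\le1$. Hence $\|Y_j\|\le Cs_{j-1}^{-\beta/2}s_j^{-\alpha/2}\vv{a_j}$. Some $s_j$ is at least $1/(n+1)$, and for that index $\|T_j\|_1\le\Tr e^{-H/(3n+3)}$. So the trace norm of the integrand is bounded by a multiple of the integrable function $\prod_js_j^{-(\alpha+\beta)/2}$.

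The integrand of \eqref{duh} is obtained by replacing each displayed $T_j$ by $PT_j$. It obeys the same bound, and it converges in trace norm for each $s\in\sigma_n$. Now apply dominated convergence and \eqref{strong}.\done

\section{The Cocycle and Its Transgression}

\subsection{The Functionals $\tau$, $L$ and $h$}

For bounded $x_0$ and vertices $x_1,\dots,x_n$ define the expectation
\[
\ev{x_0,\dots,x_n}=\Tr\big(\gamma U(g)\,x_0\,E_\la(x_1,\dots,x_n)\big).
\]
For \emph{arbitrary} bounded even operators $a_0,\dots,a_n$ set
\begin{align}
\tau_n(\la)&=\ev{a_0,da_1,\dots,da_n},\label{tau}\\
L_n(\la)&=\sum_{j=1}^n\ev{a_0,da_1,\dots,da_{j-1},[\dq,a_j],da_{j+1},\dots,da_n}\nonumber\\
&\qquad-\sum_{k=0}^n\ev{a_0,da_1,\dots,da_k,\dot H,da_{k+1},\dots,da_n},\label{L}\\
h_n(\la)&=-\sum_{k=0}^n(-1)^k\ev{a_0,da_1,\dots,da_k,\dq,da_{k+1},\dots,da_n}.\label{h}
\end{align}
On $\A$, Proposition III.4 shows that $\tau(\la)$ is the JLO cochain \eqref{jlo} of $Q(\la)$. By Proposition III.3 and the product rule, all three functionals are continuous in $\la$, and
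\begin{equation}\label{tauL}
\frac{d\tau_n(\la)}{d\la}=L_n(\la).
\end{equation}
The limits in these statements are uniform for $\|a_j\|\le1$ and $g\in\G$.

\subsection{The Two Identities}

\head{Proposition IV.1.} {\it On bounded even operators, $\partial\tau=0$ and $L=\partial h$.}

\head{Proof.} (i) \emph{Reduction to matrices.} Fix $\la$, $g$ and $n$. Each of $(\partial\tau)_n$, $L_n$ and $(\partial h)_n$ is a finite sum of expectations. Their vertices are $\dq$, $\dot H$, and commutators $[y,a]$, where $y$ is $Q(\la)$ or $\dq$, and $a$ is one of $a_j$, $a_j^{g^{-1}}$, $a_ja_{j+1}$.

Replace every $a_j$ by $Pa_jP$. This changes each such $a$ into an operator $a^P$. As $P\to I$, the operators $a^P$ and their adjoints converge strongly and boundedly to $a$ and $a^*$. Since $R$ is compact,
\[
\big|[y,a^P-a]\big|\le\|Ry\|\,\|(a^P-a)R\|+\|R(a^P-a)\|\,\|yR\|\to0 .
\]
By \eqref{main}, the operators $E_\la$ converge in trace norm. The zeroth entries converge strongly and boundedly, so the expectations converge. Thus we may assume that $a_j=Pa_jP$.

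In each expectation, at most one vertex now involves $\dq$. All other entries satisfy $x=PxP$, except for a possible $I$ in the zeroth place, and at least one entry does so. The projection $P$ commutes with $\gamma U(g)$ and $G(z)$. By cyclicity of the trace we may therefore compress every entry by $P$. Moreover,
\[
P[\dq,a_j]P=[P\dq P,a_j],\qquad P\dot HP=Q(\la)P\dq P+P\dq P\,Q(\la).
\]
So the quantities to be compared are those of the family $\mu\mapsto P\big(Q(\la)+(\mu-\la)\dq(\la)\big)P$ on $P\CH$, evaluated at $\mu=\la$.

\medbreak
(ii) \emph{The matrix case.} Suppose that $\dim\CH<\infty$ and that $Q(\la)$ is affine. Expectations are then simplex integrals, by \eqref{duh} with $P=I$. To the algebra of smooth matrix functions of $\la$ adjoin an odd variable $\theta$, with $\theta^2=0$, which commutes with even matrices and anticommutes with odd ones. For matrices $x,y$ define
\[
\Str(x+\theta y)=\Tr(\gamma U(g)x)+\theta\Tr(\gamma U(g)y).
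\]
Cyclicity of the trace gives $\Str(xy)=\pm\Str(y^{g^{-1}}x)$ for homogeneous elements of the enlarged algebra, with the minus sign exactly when both are odd.

Using graded commutators, define an odd derivation and an even element by
\[
\nabla=\theta\frac{d}{d\la}+[Q(\la),\,\cdot\,],\qquad F=H+\theta\dq .
\]
For $a$ even and independent of $\la$, direct computation gives
\begin{equation}\label{rules}
\nabla a=da,\qquad\nabla da=[F,a],\qquad\nabla F=\theta\dot H-\theta\dot H=0 .
\end{equation}
Also $\Str\nabla x=\theta\frac{d}{d\la}\Str x$, because $Q(\la)$ commutes with $U(g)$. Set
\[
\evv{x_0,\dots,x_n}=\int_{\sigma_n}\Str\big(x_0e^{-s_0F}\cdots x_ne^{-s_nF}\big)\,ds,\qquad
\Phi_n=\evv{a_0,da_1,\dots,da_n}.
\]
We have $e^{-sF}=e^{-sH}-\theta\int_0^se^{-tH}\dq\,e^{-(s-t)H}dt$. Moving $\theta$ to the left past the odd factors $da_j$, we find that $\Phi=\tau+\theta h$. Now apply $\nabla$ under the trace in $\Phi_n$. By \eqref{rules},
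\begin{equation}\label{key}
\theta\frac{d\Phi_n}{d\la}=\evv{da_0,\dots,da_n}+\sum_{j=1}^n(-1)^{j-1}\evv{a_0,da_1,\dots,[F,a_j],\dots,da_n}.
\end{equation}

The first term on the right is $(B\Phi)_n$. Indeed, inserting $I$ after $da_k$ multiplies the integrand by $s_k$. As $\sum s_k=1$,
\[
\evv{da_0,\dots,da_n}=\sum_{j=0}^n\evv{da_0,\dots,da_{n-j},I,da_{n-j+1},\dots,da_n}.
\]
Rotating $I$ to the front of the $j$th term carries $j$ odd entries past $n+1-j$ others. This conjugates those $j$ entries by $g^{-1}$ and produces the sign $(-1)^{j(n+1-j)}=(-1)^{nj}$, exactly as in \eqref{B}.

The sum in \eqref{key} is $(b\Phi)_n$. To see this, use
\[
\int_0^se^{-tF}[F,a]\,e^{-(s-t)F}dt=ae^{-sF}-e^{-sF}a .
\]
It turns the $j$th expectation into a difference of two. In the first, $a_j$ is joined to the preceding entry, and in the second to the following entry. For $j=1$ the first part gives $\evv{a_0a_1,da_2,\dots,da_n}$. For $1\le j<n$, the second part for $j$ and the first part for $j+1$ both carry the sign $(-1)^j$, and they combine through $a_j\,da_{j+1}+(da_j)a_{j+1}=d(a_ja_{j+1})$. For $j=n$, the second part becomes $(-1)^n\evv{a_n^{g^{-1}}a_0,da_1,\dots,da_{n-1}}$ by cyclicity. These are the terms of \eqref{b}.

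Thus \eqref{key} reads $\theta\,d\tau/d\la=\partial\tau+\theta\,\partial h$. Comparing coefficients of $\theta$ and using \eqref{tauL} gives both identities.\done

\section{Homotopy Invariants}

\subsection{The Main Result}

We can now prove Theorem VII.1 and Corollary VII.2 of \cite{J1}, together with the fact that $\tau(\la)$ is an entire cocycle.

\head{Theorem V.1.} {\it Consider a regular family, as in \S III.1.
\begin{itemize}
\item[\rm(i)] Each $\tau(\la)$ is a cocycle in $\C(\A)$. The function $\tau:\Lambda\to\C(\A)$ is continuously differentiable, the function $h:\Lambda\to\C(\A)$ is continuous, and
\[
\frac{d\tau(\la)}{d\la}=\partial h(\la).
\]
\item[\rm(ii)] The cochain $\tau(\la)$ depends continuously on $g$, uniformly for $\la$ in a compact interval $J$. That is, the family $\{\tau(\la):\la\in J\}$ is bounded in $\C(\A)$, and for each $n$,
\[
\sup_{\la\in J,\ \vv{a_j}\le1}\big|\tau_n(\la)(a_0,\dots,a_n;g')-\tau_n(\la)(a_0,\dots,a_n;g)\big|\to0\quad\text{as }g'\to g .
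\]
The same is true of $h(\la)$.
\end{itemize}}

\head{Corollary V.2.} {\it For $\la_1,\la_2\in\Lambda$,
\begin{equation}\label{cob}
\tau(\la_2)-\tau(\la_1)=\partial\int_{\la_1}^{\la_2}h(\la)\,d\la ,
\end{equation}
and the integral belongs to $\C(\A)$. For $a$ as in \S II.2, the pairing
\begin{equation}\label{Z}
\ev{\tau(\la),a}=\frac1{\sqrt\pi}\int_{-\infty}^\infty e^{-t^2}\Tr\big(\gamma U(g)\,a\,e^{-Q(\la)^2+it\,d_\la a}\big)\,dt
\end{equation}
is independent of $\la$ and continuous in $g$.}

\medbreak
In \eqref{Z} the trace is over $\CH^m$, and the heat kernel is the sum of its perturbation series $\sum_n(it)^nE_\la(da,\dots,da)$.\footnote{This is also the heat kernel of the form sum $H-it\,da$. Choose $K$ with $|t\,da|_K<c$, using \eqref{gain}, and shift $\Gamma$ to the left by $K-1$. By \eqref{equiv}, the Neumann series for $(H-it\,da-z)^{-1}$ converges uniformly on and to the left of the new contour, and it may be integrated term by term.}

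\subsection{Proof of the Theorem and Its Corollary}

\head{Proof of Theorem V.1.} (i) The functionals \eqref{tau}--\eqref{h} vanish if $a_j=I$ for some $j\ge1$. They have the invariance required in \S II.1, since $U(g)$ commutes with $\gamma$, $Q(\la)$ and $\dq$. They are continuous in $g$, since $E_\la$ is trace class.

Take $\vv{a_j}\le1$. Each of $\tau_n$, $L_n$, $h_n$ is a sum of at most $2n+1$ expectations. In each expectation at least $n-1$ vertices have the form $da_j$. There is at most one other vertex, and it satisfies $|x|_K\le|x|\le C$. Apply \eqref{main} and \eqref{gain} with $K=n+1$, and absorb powers of $n+1$ with fixed exponent into $C^{n+1}$. This gives
\begin{equation}\label{growth}
\vv{\tau_n(\la)}+\vv{L_n(\la)}+\vv{h_n(\la)}\le C^{n+1}(n+1)^{-n\eta}\qquad(\la\in J).
\end{equation}
Because $\eta>\frac12$, the three families are bounded in $\C(\A)$. The difference quotients of $\tau$ are averages of $L$, so they are bounded as well. In \S IV.1 we saw that, in each degree, $L$ and $h$ are norm continuous and the difference quotients converge in norm to $L$. Hence $L$ and $h$ are continuous in $\C(\A)$, and $d\tau/d\la=L$ there. Proposition IV.1 gives $\partial\tau=0$ and $L=\partial h$.

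(ii) Boundedness is \eqref{growth}. For $\vv{a}\le1$ we have $R(d_\la a)R=R^{1-\beta}TR^{1-\alpha}$ with $\|T\|\le1$. The two outer factors are compact, so they are norm limits of finite-rank operators. It follows that the vertices $d_\la a$, with $\la\in J$ and $\vv a\le1$, form a precompact subset of $\V$. So do the vertices $\dq(\la)$, by continuity. By Proposition III.3, the operators $E=E_\la(\cdots)$ that occur in $\tau_n$ and $h_n$ then lie in a compact subset of the trace class. Now
\[
\big|\Tr\big(\gamma(U(g')-U(g))\,a_0E\big)\big|\le\|a_0\|\,\big\|E\,(U(g')-U(g))\big\|_1 .
\]
As $g'\to g$, the right side tends to zero for $E$ of finite rank, by strong continuity of $U(g)^*$. Since $\|U(g)\|=1$, it tends to zero uniformly on compact subsets of the trace class.\done

\head{Proof of Corollary V.2.} The integral of $h$ exists in each degree, and it lies in $\C(\A)$ by \eqref{growth} and Theorem V.1(ii). Integrating $d\tau/d\la=\partial h$ at fixed arguments gives \eqref{cob}. By Proposition II.1 the pairing is independent of $\la$, and we noted its continuity in $g$ in \S II.2.

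Finally, the trace in \eqref{Z} equals $\sum_n(it)^n\tr\tau_n(a,\dots,a;g)$, and \eqref{growth} permits integration term by term. The odd Gaussian moments vanish, while $\pi^{-1/2}\int e^{-t^2}(it)^{2n}dt=c_n$. The result is the series \eqref{pair}.\done

\begin{thebibliography}{HMN}

\bibitem[B]{B} R. Bhatia, {\it Matrix Analysis}, Springer, 1997.

\bibitem[C]{C} A. Connes, Entire cyclic cohomology of Banach algebras and characters of $\theta$-summable Fredholm modules, {\it K-Theory} {\bf 1} (1988), 519--548.

\bibitem[G]{G} A. Gorokhovsky, Bivariant Chern character and the longitudinal index theory, arXiv:math/0504092.

\bibitem[GL]{GL} B. G\"uneysu and M. Ludewig, The Chern character of $\vartheta$-summable Fredholm modules over dg algebras and localization on loop space, arXiv:1901.04721.

\bibitem[GM]{GM} B. G\"uneysu and J. Miehe, Fermionic Dyson expansions and stochastic Duistermaat--Heckman localization on loop spaces, arXiv:2410.14034.

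\bibitem[GS]{GS} E. Getzler and A. Szenes, On the Chern character of a theta-summable Fredholm module, {\it J. Funct. Anal.} {\bf 84} (1989), 343--357.

\bibitem[H]{H} N. Higson, The residue index theorem of Connes and Moscovici, in {\it Surveys in Noncommutative Geometry}, Clay Mathematics Proceedings, Amer. Math. Soc., 2006.

\bibitem[HMN]{HMN} E.-M. Hekkelman, E. McDonald and T. D. H. van Nuland, Multiple operator integrals, pseudodifferential calculus, and asymptotic expansions, arXiv:2404.16338.

\bibitem[J1]{J1} A. Jaffe, Quantum harmonic analysis and geometric invariants, arXiv:physics/9709011.

\bibitem[J2]{J2} A. Jaffe, Quantum invariants, arXiv:hep-th/9801119.

\bibitem[JLO]{JLO} A. Jaffe, A. Lesniewski and K. Osterwalder, Quantum K-theory, I. The Chern character, {\it Commun. Math. Phys.} {\bf 118} (1988), 1--14.

\bibitem[K]{K} T. Kato, {\it Perturbation Theory for Linear Operators}, Springer, 1966.

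\bibitem[Q]{Q} D. Quillen, Algebra cochains and cyclic cohomology, {\it Publ. Math. IH\'ES} {\bf 68} (1988), 139--174.

\bibitem[RS]{RS} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem[V]{V} C. F. Van Loan, Computing integrals involving the matrix exponential, {\it IEEE Trans. Automat. Control} {\bf 23} (1978), 395--404.

\end{thebibliography}
\end{document}
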